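\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong convergence for virtual isometries]
{A short proof of the strong convergence of eigenangles for virtual isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgade, Najnudel and Nikeghbali \cite{BNN} showed that the rescaled
eigenangles of a Haar distributed virtual isometry converge almost surely,
at a polynomial rate, to a sine kernel process. We give a short and
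self-contained proof of their theorem. After a Cayley transform, the
eigenangles in dimension $n$ can be read from the spectrum of an average of $n$
exchangeable matrices of rank one, and the convergence follows from a bound on
the variance of this average. No information on the spacings between
eigenangles is needed. The argument gives the rate $n^{-\epsilon}$ for every
$\epsilon<1/2$, where the best earlier result known to us for this coupling
has $\epsilon<1/3$.
\end{abstract}

\maketitle

\section{Introduction}

The virtual permutations of Kerov, Olshanski and Vershik \cite{KOV} put the
symmetric groups of all orders on one probability space, so that limit theorems
on cycle lengths can hold almost surely. Neretin \cite{Ner} built a similar
space from the unitary matrices without eigenvalue $1$, and Bourgade, Najnudel
and Nikeghbali \cite{BNN} included both constructions in their space of
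\emph{virtual isometries}. Under the Haar measure on this space, one gets a
sequence $(u_n)_{n\geq1}$ in which each $u_n$ is uniform on the unitary group
$U(n)$. If $(\theta^{(n)}_k)_{k\in\ZZ}$ are the eigenangles of $u_n$, numbered
from the origin, the main theorem of \cite{BNN} says that almost surely, for
all $k$,
\begin{equation}\label{intro}
n\theta_k^{(n)}/2\pi=x_k+O(n^{-\epsilon}),
\end{equation}
where $\epsilon>0$ is universal and $(x_k)_{k\in\ZZ}$ is a determinantal
process with the sine kernel.

Two approaches to this convergence are known. The first one goes through
infinite hermitian matrices. Borodin and Olshanski \cite{BO}, building on the
study of ergodic measures by Olshanski and Vershik \cite{OV}, proved that the
rescaled extreme eigenvalues of the corners of a unitarily invariant infinite
matrix converge almost surely. Other proofs are due to Najnudel \cite{Naj}, who
starts from the classification of the ergodic measures, and to Assiotis and
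Najnudel \cite{AN}. These results are qualitative and do not give the error
term in \eqref{intro}.

The second approach is the one of \cite{BNN}, and it follows each eigenangle
from dimension $n$ to dimension $n+1$. A recursion between characteristic
polynomials gives an equation for the new eigenangles, and shows that they
interlace with the old ones. This equation is solved approximately, using
upper and lower bounds on all the spacings and bounds on its random
coefficients, and a martingale argument then gives $\epsilon=0.09$. Maples,
Najnudel and Nikeghbali \cite{MNN} refined the method and obtained the error
$O((1+k^2)n^{-\epsilon})$ for all $\epsilon<1/3$ and $|k|\leq n^{1/4}$.
Valk\'o and Vir\'ag \cite{VV} reached all $\epsilon<1/2$, but for a different
coupling of the dimensions, built from hyperbolic Brownian motion.

In the present paper we prove \eqref{intro} without the recursion, the
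interlacing, the spacing estimates or the ergodic measures. The Cayley
transform $H_n$ of $u_n$ is a corner of $H_N$ for $n\leq N$. Write
$H_N=W^*D^2W$, where $D$ is diagonal with complex entries and $W$ is unitary
with columns $w_1,\dots,w_N$. Then $H_n/n$ has the same nonzero eigenvalues as
\[
\frac1n\sum_{j=1}^n Dw_jw_j^*D .
\]
This is the mean of a sample of size $n$ from an exchangeable family, so it is
close to the full mean $D^2/N$, with an error of order $n^{-1/2}$. Taking for
$N$ the powers of two, one gets a Cauchy sequence, for all the eigenvalues at
once. As a by-product, the exponents of \cite{VV} are obtained for virtual
isometries.

The tools have earlier sources. The link with hermitian corners is due to
Neretin \cite{Ner} (see also \cite{BNN}). Passing from a Gram matrix to an
empirical mean of rank one operators is a standard device for positive kernels
(see e.g.\ \cite{RBD}). For indefinite matrices, the closest work is that of
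Bhattacharjee, Dexter, Drineas, Musco and Ray \cite{BDDMR} on random principal
submatrices: they use a complex square root, together with a perturbation bound
for non-hermitian matrices in operator norm, and we borrow this idea. We work
instead with Kahan's bound in Hilbert--Schmidt norm \cite{Kah}, for which a
second moment is enough. Reversed martingales appear in this subject in
\cite{OV} and, for the traces of the corners, in \cite{AKW}. Our contribution
is to combine these tools into the maximal inequality of
Proposition~\ref{corners} and to deduce \eqref{intro} from it. We reprove all
that we need from these papers.

In Section~\ref{cayley} we recall the definitions and pass to hermitian
matrices. Section~\ref{estimate} contains the maximal inequality. In
Section~\ref{conv} we state the theorem in full and prove it.

\section{Virtual isometries and hermitian matrices}\label{cayley}

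We view $\CC^n$ as the span of the first $n$ vectors of the canonical basis
$(e_j)_{j\geq1}$, and we write $1$ for identity matrices. The following is
Definition 2.3 of \cite{BNN}, with the projection from $U(n+1)$ to $U(n)$
replaced by the property which defines it.

\begin{defn}\label{def}
A sequence $(u_n)_{n\geq1}$, with $u_n\in U(n)$, is a \emph{virtual isometry}
if for all $n\geq1$, the range of $u_{n+1}-(u_n\oplus1)$ is contained in
$\CC\,(u_{n+1}-1)e_{n+1}$. A random virtual isometry \emph{follows the Haar
measure} if each $u_n$ is Haar distributed on $U(n)$.
\end{defn}

When $1$ is not an eigenvalue of $u_n$, we set
\begin{equation}\label{H}
H_n:=i(u_n+1)(u_n-1)^{-1}=i+2i(u_n-1)^{-1}.
\end{equation}
This matrix is hermitian: an eigenvalue $e^{i\theta}$ of $u_n$ becomes the
eigenvalue $\cot(\theta/2)$ of $H_n$, with the same eigenvectors.

\begin{prop}\label{nested}
Let $(u_n)_{n\geq1}$ be a virtual isometry such that no $u_n$ has the
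eigenvalue $1$. Then for $n\leq N$, $H_n$ is the upper left $n\times n$ corner
of $H_N$.
\end{prop}

\begin{proof}
We can assume $N=n+1$. Let $x\in\CC^n$ and $y:=(u_n-1)^{-1}x$. By
Definition~\ref{def}, there is $c\in\CC$ such that
\[
(u_{n+1}-1)y-x=u_{n+1}y-u_ny=c\,(u_{n+1}-1)e_{n+1}.
\]
Hence $(u_{n+1}-1)^{-1}x=y-ce_{n+1}$. So $(u_n-1)^{-1}$ is the corner of
$(u_{n+1}-1)^{-1}$, and we conclude by \eqref{H}.
\end{proof}

\section{An estimate on the eigenvalues of the corners}\label{estimate}

For a square matrix $M$ with real spectrum, let $\lambda^+_k(M)$ be its $k$-th
largest strictly positive eigenvalue, counted with algebraic multiplicity, and
let $\lambda_k^+(M):=0$ if there are fewer than $k$ such eigenvalues. We regard
$\lambda^+(M):=(\lambda^+_k(M))_{k\geq1}$ as an element of $\ell^\infty$. On
matrices, $\|\cdot\|$ denotes the Hilbert--Schmidt norm, which comes from the
inner product $\langle A,B\rangle:=\operatorname{Re}\Tr(A^*B)$.

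Weyl's perturbation theorem \cite[Corollary III.2.6]{Bha} states that the
$k$-th largest eigenvalues of two hermitian matrices differ by at most the
operator norm of their difference. We need the following variant, a special
case of a result of Kahan \cite{Kah}.

\begin{prop}\label{kahan}
Let $A$ be hermitian, and let $B$ be a matrix of the same size with real
spectrum. Then $\|\lambda^+(A)-\lambda^+(B)\|_\infty\leq\sqrt2\,\|A-B\|$.
\end{prop}

\begin{proof}
After a unitary change of basis, $B$ is upper triangular. Its diagonal part $T$
is real and has the same eigenvalues as $B$. The matrix $A-T$ is hermitian and
agrees with $A-B$ on and below the diagonal, so $\|A-T\|^2\leq2\|A-B\|^2$. It
remains to apply Weyl's theorem to $A$ and $T$.
\end{proof}

We can now compare a randomly rotated hermitian matrix with its corners.

\begin{prop}\label{corners}
Let $h_1,\dots,h_N$ be real numbers, let $W$ be Haar distributed on $U(N)$, and
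let $M_n$ be the upper left $n\times n$ corner of $W^*\diag(h_1,\dots,h_N)W$.
Then for $1\leq m\leq N$,
\[
\E\left[\max_{m\leq n\leq N}
\bigl\|\lambda^+(M_n/n)-\lambda^+(M_N/N)\bigr\|_\infty^2\right]
\leq\frac{16}{m}\Biggl(\frac1N\sum_{j=1}^N|h_j|\Biggr)^2.
\]
\end{prop}

\begin{proof}
Let $D$ be a complex diagonal matrix with $D^2=\diag(h_1,\dots,h_N)$. Let
$w_1,\dots,w_N$ be the columns of $W$, let $V_n$ be the $N\times n$ matrix
formed by the first $n$ of them, and set
\[
X_j:=Dw_jw_j^*D,\qquad B_n:=\frac1n\sum_{j=1}^nX_j .
\]
One has $M_n=(V_n^*D)(DV_n)$ and $nB_n=(DV_n)(V_n^*D)$, so the eigenvalues of
$B_n$ are those of $M_n/n$ and $N-n$ zeros. Moreover, $B_N=D^2/N$ is hermitian
and deterministic. By Proposition~\ref{kahan},
\begin{equation}\label{a}
\bigl\|\lambda^+(M_n/n)-\lambda^+(M_N/N)\bigr\|_\infty^2\leq2\,\|B_n-B_N\|^2 .
\end{equation}

The matrices $X_1,\dots,X_N$ are exchangeable. Hence
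$\E[X_j\mid B_{n+1},\dots,B_N]$ is the same for all $j\leq n+1$, and is
therefore equal to $B_{n+1}$. Thus $B_N,B_{N-1},\dots,B_1$ is a martingale, and
Doob's inequality gives
\begin{equation}\label{b}
\E\Bigl[\max_{m\leq n\leq N}\|B_n-B_N\|^2\Bigr]\leq4\,\E\|B_m-B_N\|^2 .
\end{equation}
The centered matrices $Y_j:=X_j-B_N$ are exchangeable and their sum is zero, so
for $j\neq l$ one has $\E\langle Y_j,Y_l\rangle=-\E\|Y_1\|^2/(N-1)\leq0$.
Consequently,
\begin{equation}\label{c}
\E\|B_m-B_N\|^2\leq\frac1m\,\E\|Y_1\|^2\leq\frac1m\,\E\|X_1\|^2 .
\end{equation}
Finally, the norm of $X_1=(Dw_1)(D^*w_1)^*$ is $\sum_j|h_j|\,|W_{j1}|^2$. As
$w_1$ is uniform on the unit sphere of $\CC^N$, one has
$\E|W_{j1}|^4=2/(N(N+1))\leq2/N^2$, and by Minkowski's inequality,
\begin{equation}\label{d}
\E\|X_1\|^2\leq\frac{2}{N^2}\Biggl(\sum_{j=1}^N|h_j|\Biggr)^2 .
\end{equation}
The result follows from \eqref{a}--\eqref{d}.
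\end{proof}

\section{Almost sure convergence of the eigenangles}\label{conv}

In this section, $(u_n)_{n\geq1}$ is a virtual isometry following the Haar
measure. We list all the real numbers $\theta$ such that $e^{i\theta}$ is an
eigenvalue of $u_n$, with multiplicity, as
\[
\dots\leq\theta^{(n)}_{-1}\leq\theta^{(n)}_0\leq0<\theta^{(n)}_1
\leq\theta^{(n)}_2\leq\dots,
\]
and we set $x_k^{(n)}:=n\theta_k^{(n)}/2\pi$. The next statement contains the
main theorem of \cite{BNN} (Proposition 4.3 there).

\begin{prop}\label{main}
Almost surely, for all $k\in\ZZ$, $x_k^{(n)}$ has a finite limit $x_k$ as
$n\to\infty$. The point process $(x_k)_{k\in\ZZ}$ is determinantal, with kernel
\[
K(x,y)=\frac{\sin(\pi(x-y))}{\pi(x-y)} .
\]
Moreover, for each $\epsilon\in(0,1/2)$, there is almost surely a finite random
constant $C$ such that
\begin{equation}\label{rate}
|x_k^{(n)}-x_k|\leq C\,(1+k^2)\,n^{-\epsilon}
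\qquad\text{for all } n\geq1 \text{ and } |k|\leq n^{\epsilon}.
\end{equation}
\end{prop}

The only fact we quote about the spectrum of $u_n$ is the determinantal form of
Weyl's integration formula (see \cite[Chapter 3]{Mec}): for $r\geq1$, the
$r$-point correlation function of the points $x_k^{(n)}$ lying in $(-n/2,n/2]$
is
\begin{equation}\label{weyl}
\det\bigl(K_n(t_j,t_l)\bigr)_{1\leq j,l\leq r},\qquad
K_n(x,y):=\frac{\sin(\pi(x-y))}{n\sin(\pi(x-y)/n)} .
\end{equation}
The matrix in \eqref{weyl} is positive semidefinite with unit diagonal, so its
determinant lies in $[0,1]$ by Hadamard's inequality. The case $r=1$ says that
the eigenangles have constant mean density $n/2\pi$. In particular, almost
surely no $u_n$ has the eigenvalue $1$, and Proposition~\ref{nested} applies.

We first prove the convergence on the hermitian side. Let
$y^{(n)}:=\lambda^+(H_n/n)$.

\begin{prop}\label{hermitian}
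Almost surely, $y^{(n)}$ has a limit $y=(y_k)_{k\geq1}$ in $\ell^\infty$, and
for all $\alpha\in(0,1/2)$, $\|y^{(n)}-y\|_\infty=O(n^{-\alpha})$.
\end{prop}

\begin{proof}
Fix $\alpha$, and choose $p\in(0,1)$ such that $p\,(3/2-\alpha)>1$. For
$q\geq0$, let $m:=2^q$, $N:=2^{q+1}$ and
\[
\Delta_q:=\max_{m\leq n\leq N}\|y^{(n)}-y^{(N)}\|_\infty .
\]
The law of $H_N$ is invariant by unitary conjugation. Hence, given its
eigenvalues $h_1,\dots,h_N$, the matrix $H_N$ is distributed as $M_N$ in
Proposition~\ref{corners}, and its corners are the matrices $H_n$. By Jensen's
inequality and the subadditivity of $t\mapsto t^p$,
\[
\E[\Delta_q^p\mid h_1,\dots,h_N]
\leq\Biggl(\frac{4}{N\sqrt m}\sum_{j=1}^N|h_j|\Biggr)^p
\leq\Bigl(\frac{4}{N\sqrt m}\Bigr)^p\sum_{j=1}^N|h_j|^p .
\]
The expectation of the last sum is
$\frac{N}{2\pi}\int_0^{2\pi}|\cot(\theta/2)|^p\,d\theta$, and the integral is
finite since $p<1$. Therefore $\E[\Delta_q^p]=O(2^{q(1-3p/2)})$, and by the
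choice of $p$,
\[
\E\sum_{q\geq0}\bigl(2^{\alpha q}\Delta_q\bigr)^p<\infty .
\]
So $\Delta_q=O(2^{-\alpha q})$ almost surely. If $2^q\leq n<2^{q+1}$ and
$n'\geq n$, the triangle inequality along the powers of two gives
\[
\|y^{(n)}-y^{(n')}\|_\infty\leq2\sum_{s\geq q}\Delta_s=O(n^{-\alpha}).
\]
Thus $y^{(n)}$ is a Cauchy sequence and converges at the stated rate. To have
all $\alpha$ simultaneously, take a sequence increasing to $1/2$.
\end{proof}

It remains to go back to the eigenangles.

\begin{proof}[Proof of Proposition \ref{main}]
The complex conjugate $(\overline{u_n})_{n\geq1}$ is again a virtual isometry
following the Haar measure, and conjugation almost surely changes $x_k^{(n)}$
into $-x^{(n)}_{1-k}$. Hence each estimate proved for $k\geq1$ has a
counterpart for $k\leq0$.

\smallskip\noindent\emph{Existence of the limits.}
Let $k\geq1$. One has $ny_k^{(n)}=\cot(\theta_k^{(n)}/2)$ if
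$\theta_k^{(n)}<\pi$, and $y_k^{(n)}=0$ otherwise. With the convention
$1/0=+\infty$, this reads
\begin{equation}\label{arctan}
\min\Bigl(x_k^{(n)},\frac n2\Bigr)=\frac n\pi\arctan\frac1{ny_k^{(n)}} .
\end{equation}
By Proposition~\ref{hermitian}, $x_k^{(n)}$ tends almost surely to
$x_k:=1/(\pi y_k)\in(0,+\infty]$. (When $y_k=0$, use that the right-hand side
of \eqref{arctan} is decreasing in $y_k^{(n)}$.) Since $y$ is a uniform limit
of finitely supported sequences, $y_k\to0$ and $x_k\to+\infty$ as $k\to\infty$.
By symmetry, the limits $x_k\in[-\infty,0)$ exist for $k\leq0$, and tend to
$-\infty$ as $k\to-\infty$.

\smallskip\noindent\emph{Law of the limits.}
Let $f$ be a continuous function on $\RR^r$ with support in $[-R,R]^r$. Let
$S_n$ be the sum of $f(x^{(n)}_{k_1},\dots,x^{(n)}_{k_r})$ over all $r$-tuples
of distinct indices, and let $S$ be the same sum for the finite points $x_k$.
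Almost surely, there is $k_0$ with $x_{-k_0}<-R$ and $x_{k_0}>R$. For large
$n$, only indices in $(-k_0,k_0)$ then contribute to $S_n$, so $S_n\to S$. For
$n>2R$, the correlation functions \eqref{weyl} are at most $1$, so the $s$-th
factorial moment of the number of points $x_k^{(n)}$ in $[-R,R]$ is at most
$(2R)^s$, for all $s$. Hence these $S_n$ are bounded in $L^2$, and
$\E S_n\to\E S$. Since $K_n\to K$ pointwise, dominated convergence gives
\[
\E S=\int_{\RR^r}f(t_1,\dots,t_r)\,
\det\bigl(K(t_j,t_l)\bigr)_{1\leq j,l\leq r}\,dt_1\cdots dt_r .
\]
In other words, the finite points $x_k$ form a determinantal process with
kernel $K$.

For $k\geq1$, the number $Z$ of these points in $(0,2k]$ satisfies $\E Z=2k$
and $\E[Z(Z-1)]\leq(2k)^2$, so its variance is at most $2k$. By Chebyshev's
inequality,
\[
\PP[x_k>2k]=\PP[Z<k]\leq2/k .
\]
The Borel--Cantelli lemma along $k=2^j$ and the monotonicity of $x_k$ show that
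almost surely, all the $x_k$, $k\geq1$, are finite and $x_k=O(k)$.
Equivalently, there is a random $c>0$ such that $y_k\geq c/k$ for all $k\geq1$.
By symmetry, $x_k$ is also finite for $k\leq0$.

\smallskip\noindent\emph{Rate of convergence.}
Apply Proposition~\ref{hermitian} with $\alpha\in(\epsilon,1/2)$. For $n$ large
enough, $\|y^{(n)}-y\|_\infty\leq c/(4n^{\epsilon})$, and then
$y_k^{(n)}\geq c/(2k)$ for all $1\leq k\leq2n^\epsilon$. For these $k$, the
left-hand side of \eqref{arctan} is $x_k^{(n)}$. Since $|\arctan t-t|\leq t^2$,
\[
\pi\,|x_k^{(n)}-x_k|
\leq\frac1{n\,(y_k^{(n)})^2}+\frac{|y_k^{(n)}-y_k|}{y_k^{(n)}\,y_k}
=O(k^2n^{-\alpha}),
\]
uniformly in $k$. With the symmetric bound for $k\leq0$, this proves
\eqref{rate} for large $n$. Finitely many pairs $(n,k)$ remain, and they are
covered by increasing $C$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{hermitian} uses two properties of the nested
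matrices $H_N$: their laws are invariant by unitary conjugation, and
$\E\Tr|H_N|^p=O(N)$ for each $p\in(0,1)$. Its conclusion therefore holds for
the corners of any random infinite hermitian matrix with these two properties.
The correlation functions of order at least two are needed only to identify the
law of the limit and to bound $y_k$ from below.
\end{rem}

\end{document}
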